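\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\mc}{\mathcal}
\newcommand{\pt}{\partial_t}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf\Large Spinning Dust as the Dark Matter}
\centerline{\bf\Large of locally scale invariant gravity}

\bigskip
\begin{center}
\begin{minipage}{0.9\linewidth}
{\small {\bf Abstract:}
We study the locally scale invariant theory of gravity whose Weyl vector
meson, of mass $m$, has been proposed as cold dark matter. Without assuming
any symmetry, we prove that its solutions with suitably prepared data exist
for all future times and have an expansion to all orders in $1/m$, uniformly
in time. The leading term is an irrotational $\Lambda$CDM spacetime with a
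de Sitter-like future, which need not be close to FRW. The first correction
is due to spin: the metric agrees with that of a Weyssenhoff spinning dust up
to $O(m^{-2})$. Wherever spin and shear do not commute, no regular model of
cold or warm dark matter does better than order $1/m$.
}\end{minipage}\end{center}

\section{Introduction}
In Ref. \cite{AJS} Aluri, Jain and Singh proposed that dark energy and dark
matter both originate in local scale invariance. Their Lagrangian, which goes
back to Cheng \cite{Cheng}, is
\begin{equation}
\mc L=-\frac\beta8\Phi^2\left(R-6fS^\mu_{\ ;\mu}-6f^2S_\mu S^\mu\right)
+\frac12(\partial_\mu\Phi-fS_\mu\Phi)^2-\frac\lambda4\Phi^4
-\frac14F_{\mu\nu}F^{\mu\nu},
\end{equation}
where $S_\mu$ is the Weyl vector and $F=dS$. For $\Phi\neq0$ a scale
transformation makes $\Phi$ a constant $\eta$, and the equation for $\Phi$
follows from the others by the Noether identity. What remains is Einstein
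gravity with a cosmological constant and a real Proca field, with
\begin{equation}
8\pi G=\frac4{\beta\eta^2},\qquad
H_\Lambda^2=\frac\Lambda3=\frac{\lambda\eta^2}{3\beta},\qquad
m^2=\Big(1+\frac{3\beta}2\Big)f^2\eta^2 .
\end{equation}
The authors took a homogeneous, linearly polarized field in an FRW metric and
averaged over its oscillations. They recovered $\Lambda$CDM with corrections
of relative order $H^2/m^2$.

The anisotropic stress of such a field is as large as its energy density, so
an FRW metric can describe it only on average. The averaged stress was later
shown to be isotropic, at leading order, for every polarization
\cite{Isotropy}. Linear perturbations of a linearly polarized field were
treated to leading order in $H/m$ in Ref. \cite{CMN}, and the background
shear was included in Ref. \cite{Chase}. These works assume that averaging
is valid and do not bound its error. The spin of vector dark matter has been
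studied in the Newtonian limit \cite{Amin}. For test fields on a given
spacetime, semiclassical expansions \cite{Test} lead to the spin-curvature
force of Mathisson and Papapetrou \cite{MP}.

For scalar fields the dust limit was obtained formally in spherical symmetry
in Ref. \cite{GM}, and fluid limits without gravity were proved in Ref.
\cite{Salvi}. In Ref. \cite{LM} LeFloch and Ma proved a global large mass
limit near Minkowski space, in which the heavy field disappears from the
limiting equations. Future stability for $\Lambda>0$ is known for vacuum,
for scalar fields of fixed mass and for dust \cite{Stab}.

In the present paper we treat the nonlinear equations with no symmetry and
with full backreaction. We prove that the averaging is valid for all future
times, and we identify the first correction to $\Lambda$CDM. It is of order
$1/m$, and it is the stress tensor of a spinning dust \cite{Weys}. To our
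knowledge this has not been derived before, with control of the error, for a
self-gravitating field. We borrow two tools: the symmetric hyperbolic form of
Einstein's equations in a parallel frame \cite{Frame}, and averaging for fast
singular limits \cite{Schochet}. They combine well because in this frame the
mass enters only through a constant antisymmetric matrix.

\section{Equations of motion}
From now on the signature is $(-+++)$ and $8\pi G=H_\Lambda=1$. The field
equations are
\begin{equation}
\mc G_{\mu\nu}[g]\equiv G_{\mu\nu}+3g_{\mu\nu}=T_{\mu\nu},\qquad
\nabla^\mu F_{\mu\nu}=m^2S_\nu ,
\label{EP}
\end{equation}
with $T_{\mu\nu}=F_{\mu\alpha}F_\nu{}^\alpha-\frac14g_{\mu\nu}F^2
+m^2(S_\mu S_\nu-\frac12g_{\mu\nu}S^2)$. Space is a closed, connected,
oriented three-manifold $\Sigma$, for instance a torus. We fix a global frame
on $\Sigma$ and use it to define spatial derivatives and Sobolev norms
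$\|\cdot\|_r$, with $r\ge3$.

Smooth data obeying the constraints have a unique smooth local solution. The
proof for the Einstein-Maxwell system \cite{CB} applies. In wave coordinates,
with the condition $\nabla^\mu S_\mu=0$ implied by Eq. (\ref{EP}), the
equations form a quasilinear wave system in which the mass term has no
derivatives, and the subsidiary conditions obey a homogeneous wave system.

We write the solution in Gaussian coordinates, $g=-dt^2+h$. Let $e_0=\pt$ and
let $e_a$ be an orthonormal spatial frame, parallel along $e_0$. Define
\begin{gather*}
K_{ab}=g(\nabla_ae_0,e_b),\qquad\theta=\tr K,\qquad
g(\nabla_ae_b,e_c)=\epsilon_{bcd}\Gamma_{ad},\\
X_a=mS(e_a),\quad w=mS(e_0),\quad E_a=F_{a0},\quad
B_a=\tfrac12\epsilon_{abc}F_{bc}.
\end{gather*}
The operator $\pt$ acts on frame components, and $D$ is the covariant
derivative of $h$. The vector field obeys
\begin{align}
\pt X+KX&=-mE+Dw, & \pt w+\theta w&=\dv X,\nonumber\\
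\pt E+(\theta-K)E&=mX+\curl B, & \pt B+(\theta-K)B&=-\curl E,
\label{Proca}
\end{align}
together with
\begin{equation}
mB=\curl X,\qquad mw=\dv E .
\label{Pcon}
\end{equation}
Its energy density, momentum density and stress are
\begin{gather}
\rho=\tfrac12(X^2+E^2+B^2+w^2),\qquad J=E\times B-wX,\nonumber\\
T_{ab}=X_aX_b-E_aE_b-B_aB_b+\tfrac12\delta_{ab}(E^2+B^2-X^2+w^2).
\label{T}
\end{gather}
The gravitational constraints are
\begin{equation}
\bar R+\theta^2-|K|^2=6+2\rho,\qquad D_bK_{ab}-D_a\theta=-J_a ,
\label{Gcon}
\end{equation}
where $\bar R$ is the scalar curvature of $h$. The evolution equations are
\begin{align}
\pt e_a+K_{ab}e_b&=0,\label{e}\\
\pt\Gamma_{ab}+K_{ac}\Gamma_{cb}&=\epsilon_{acd}D_cK_{db}+\epsilon_{abc}J_c,
\label{Gam}\\
\pt K_{ab}+\theta K_{ab}-\tfrac12(\theta^2-|K|^2)\delta_{ab}+\bar G_{ab}
&=T_{ab}-\tfrac12(\rho+T_{cc})\delta_{ab},\label{K}\\
\pt\theta+|K|^2&=3-\tfrac12(\rho+T_{cc}).\label{Ray}
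\end{align}
Eq. (\ref{e}) expresses $[e_0,e_a]=-\nabla_ae_0$. Parallel transport and the
Codazzi equation give Eq. (\ref{Gam}) with right side
$\epsilon_{bcd}D_cK_{da}$, and the momentum constraint transposes this
matrix. Eq. (\ref{K}) is the ADM equation with $\bar R$ eliminated by Eq.
(\ref{Gcon}). In it $\bar G_{ab}$, the Einstein tensor of $h$, is the
symmetric part of $\epsilon_{acd}e_c(\Gamma_{db})$ plus terms quadratic in
$\Gamma$. Eq. (\ref{Ray}) is the Raychaudhuri equation.

We put $K=\delta+k$ and $\theta=3+\tau$, treat $\tau$ as a separate unknown,
and collect all components in
\[
U=e^t\,(e_a,\Gamma,k,\tau,X,E,B,w).
\]
Eqs. (\ref{Proca}) and (\ref{e})--(\ref{Ray}) then take the form
\begin{equation}
(\pt+\mc D-m\mc J)U=e^{-t}\mc Q(U,U).
\label{sys}
\end{equation}
Here $\mc J$ multiplies $Z=X+iE$ by $i$ and annihilates the other components,
and
\[
\mc D(e_a,\Gamma,k,\tau,X,E,B,w)=(0,0,2k-\tau\delta,\tau,0,E,B,2w).
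\]
Thus $\mc J$ is antisymmetric. Since $|\tr k|\le\sqrt3|k|$, the quadratic form
of $\mc D$ is nonnegative. The bilinear term is
$\mc Q(U,V)=A^a\hat e_a(V)+\mc B(U,V)$, where $\hat e_a=e^te_a$ is the frame
part of $U$ and $\mc B$ contains no derivatives. The constant matrices $A^a$
are symmetric, because $(k,\Gamma)$ and $(E,B)$ are coupled through curls as
in Maxwell's equations, and $(X,w)$ through a gradient and a divergence. None
of $\mc D,\mc J,\mc Q$ depends on $m$.

This structure gives an estimate which is uniform in both $m$ and $t$. Let $V$
be smooth, with $\|V(t)\|_{r+1}\le b$ for $t\ge0$, and let it solve Eq.
(\ref{sys}) up to an error $\mc R$. The difference $\Xi=U-V$ obeys
\[
(\pt+\mc D-m\mc J)\Xi=e^{-t}\left[\mc Q(U,\Xi)+\mc Q(\Xi,V)\right]-\mc R .
\]
We differentiate up to $r$ times and pair with the same derivative of $\Xi$.
The term with $\mc J$ vanishes, the term with $\mc D$ has a good sign, and
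integration by parts removes the derivatives of order $r+1$. The standard
commutator estimates give
\[
\frac d{dt}\|\Xi\|_r\le c\,e^{-t}(b+\|\Xi\|_r)\|\Xi\|_r+\|\mc R\|_r .
\]
As $e^{-t}$ is integrable, Gronwall's inequality and continuity yield
\begin{equation}
\sup_t\|U-V\|_r\le c'\Delta,\qquad
\Delta=\|U(0)-V(0)\|_r+\int_0^\infty\|\mc R\|_r\,dt ,
\label{stab}
\end{equation}
provided $\Delta\le\Delta_0$. The constants $c'$ and $\Delta_0$ depend only on
$b$ and $r$.

Such a solution exists for all $t\ge0$. The same calculation for $U$ itself
gives
\begin{equation}
\frac d{dt}\|U\|_r\le c_r\,e^{-t}\|U\|_{C^1}\|U\|_r\qquad\text{for every }r,
\label{tame}
\end{equation}
so all Sobolev norms stay bounded. By Eq. (\ref{e}),
\begin{equation}
\det\hat e(t)=\det\hat e(0)\,\exp\Big(-\int_0^t\tau\,dt'\Big)
\label{det}
\end{equation}
stays away from zero. At any finite time we therefore have smooth limiting
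data obeying the constraints, and the solution continues. It is also future
causally geodesically complete. Indeed $K>0$ at late times, so that
$\ddot t=-K(\dot x,\dot x)\le0$ along a geodesic, and $t$ grows at most
linearly in the affine parameter.

\section{Cosmological solution}
By a {\it reference solution} we mean a smooth metric $g_0=-dt^2+h_0$ on
$[0,\infty)\times\Sigma$ with $\mc G[g_0]=\rho_0\,dt^2$ and $\rho_0>0$, for
which $e^t(e_a,\Gamma,k)$ is bounded in $C^1(\Sigma)$ uniformly in $t$. This
is an irrotational $\Lambda$CDM universe in comoving coordinates with a de
Sitter-like future. No smallness is required. We write $u=\pt$ for the
velocity of its dust.

We choose any smooth complex vector $z$ with $\frac12|z|^2=\rho_0$ at $t=0$
and transport it by
\begin{equation}
\pt z_a+\tfrac12\theta_0z_a=0,
\label{z}
\end{equation}
which preserves this relation. It determines the spatial tensors
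\begin{equation}
s_{ab}=\im(z_a\bar z_b),\qquad p_a=-\tfrac12\im(\bar z_bD_az_b).
\label{sp}
\end{equation}
The tensor $s/m$ is the spin density. It vanishes for linear polarization and
is largest for circular polarization.

A family of smooth data for Eq. (\ref{EP}), obeying the constraints, is called
{\it prepared} if $(h,K,Z)$ has an asymptotic expansion in powers of $1/m$ in
every Sobolev norm, with leading term $(h_0,K_0,z)$. Such data are constructed
in Sec. \ref{sec:data}. For every prepared family and all large $m$ we prove
the following.

\begin{itemize}
\item[(A)] The solution $g=-dt^2+h$ exists for all $t\ge0$ and is future
causally geodesically complete. It has the expansion (\ref{exp}) to all
orders. In particular there is an $h_1$, independent of $m$ and with
$e^{-2t}\|h_1\|_r$ bounded, such that for every $r$
\begin{equation}
\sup_{t\ge0}e^{-2t}\Big\|h-h_0-\frac{h_1}m\Big\|_r=O(m^{-2}),\qquad
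\sup_{t\ge0,\,x\in\Sigma}\Big|\frac\rho{\rho_0}-1\Big|=O(m^{-1}).
\label{A}
\end{equation}
\item[(B)] Through first order in $1/m$, the metric $g_*=g_0+h_1/m$ solves
Einstein's equations for spinning dust,
\begin{equation}
\mc G_{\mu\nu}[g_*]=\rho_*v_\mu v_\nu
-\frac1m\nabla^\lambda\big(s_{\lambda(\mu}v_{\nu)}\big),\qquad
v=u+\frac p{m\rho_0},
\label{B}
\end{equation}
where $\rho_*=\rho_0+\rho_1/m$ for a smooth function $\rho_1$.
\item[(C)] Suppose that the matrix commutator $[s,K_0]$ is nonzero at a point
with $t>0$, and let $O$ be a relatively compact neighbourhood of that point.
Let $g'_m$ be any metrics, bounded in $C^2(O)$, for which $\mc G[g'_m]$ is a
nonnegative quadratic form. Then
\begin{equation}
\liminf_{m\to\infty}\ m\,\|g-g'_m\|_{C^0(O)}>0 .
\label{C}
\end{equation}
\end{itemize}
The sign condition in (C) holds for dust with any velocity, for collisionless
matter, for perfect fluids with nonnegative density and pressure, and for
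mixtures of these. No gauge is imposed on $g'_m$.

\subsection{Leading order solution}
Let $\langle\cdot\rangle$ be the average over a phase $\varphi\in[0,2\pi]$, and
set
\[
\bar{\mc D}=\langle e^{-\varphi\mc J}\mc De^{\varphi\mc J}\rangle,\qquad
\bar{\mc Q}(V,V')=\langle e^{-\varphi\mc J}
\mc Q(e^{\varphi\mc J}V,e^{\varphi\mc J}V')\rangle .
\]
The matrix $e^{\varphi\mc J}$ is orthogonal and leaves the frame alone. Hence
the averaged system
\begin{equation}
(\pt+\bar{\mc D})V_0=e^{-t}\bar{\mc Q}(V_0,V_0)
\label{avg}
\end{equation}
is again symmetric hyperbolic, with $\bar{\mc D}\ge0$, and obeys Eqs.
(\ref{stab}) and (\ref{tame}). On the $Z$ component, $\bar{\mc D}=\frac12$.

Let $V_0$ consist of the reference geometry, $Z=z$ and $B=w=0$, all
multiplied by $e^t$. We claim that it solves Eq. (\ref{avg}). For
$Z=e^{i\varphi}z$ we have $\langle X_aX_b\rangle=\langle E_aE_b\rangle$, so the
averaged sources are $\rho=\rho_0$, $J=0$ and $T_{ab}=0$, which are those of
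dust. The sources $\dv X$ and $\curl E$ have zero mean. Finally, with
$M=K-\frac12\theta\delta$, Eq. (\ref{Proca}) gives
\begin{equation}
\pt Z-imZ+\tfrac12\theta Z+M\bar Z=Dw+i\curl B .
\label{Z}
\end{equation}
The term $M\bar Z$ has the opposite phase and averages out, leaving Eq.
(\ref{z}).

By hypothesis and Eq. (\ref{z}), $V_0$ is bounded in $C^1$. Eq. (\ref{tame})
then bounds all its spatial derivatives, and Eq. (\ref{avg}) its time
derivatives.

\subsection{Corrections to the leading order}
We seek $U\sim\sum_jm^{-j}U_j(t,x,\varphi)$ with $\varphi=mt$ and
$U_0=e^{\varphi\mc J}V_0$. Eq. (\ref{sys}) requires
\begin{equation}
(\partial_\varphi-\mc J)U_{j+1}=\mc F_j\equiv
-(\pt+\mc D)U_j+e^{-t}\sum_{i+l=j}\mc Q(U_i,U_l).
\label{hier}
\end{equation}
Call a function {\it bounded} if it is a trigonometric polynomial in $\varphi$
whose coefficients have all their $t$ and $x$ derivatives bounded. Call it
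{\it decaying} if it is bounded after multiplication by $e^{t/4}$. Let
$P\mc F=e^{\varphi\mc J}\langle e^{-\varphi\mc J}\mc F\rangle$. Since
$\partial_\varphi-\mc J=e^{\varphi\mc J}\partial_\varphi e^{-\varphi\mc J}$,
this operator is invertible on the kernel of $P$, and its inverse preserves
both classes. We write
\[
U_j=e^{\varphi\mc J}V_j(t,x)+W_j,\qquad PW_j=0,\qquad W_0=0 .
\]
We show by induction that $V_j$ is bounded, and that $W_j$ and the $Z$
component of $V_j$ are decaying.

Suppose that $U_0,\dots,U_{j-1}$ and $W_j$ are known. The solvability condition
$P\mc F_j=0$ is Eq. (\ref{avg}) for $j=0$. For $j\ge1$ it reads
\[
(\pt+\bar{\mc D})V_j=e^{-t}\left[\bar{\mc Q}(V_0,V_j)
+\bar{\mc Q}(V_j,V_0)\right]+\text{known decaying terms}.
\]
The prepared data, with the initial frame obtained from the reference frame by
the Gram-Schmidt process, give an expansion of $U(0)$. By Eq. (\ref{Pcon}) its
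leading term is $V_0(0)$. We choose $V_j(0)$ so that $U_j$ matches the $j$th
term at $t=\varphi=0$. The equation for $V_j$ is linear and symmetric
hyperbolic, with $\bar{\mc D}\ge0$, and its other coefficients and its source
are integrable in time. The energy estimate shows that $V_j$ is bounded.

For every $j\ge0$ the $Z$ component of $V_j$ obeys an equation
$(\pt+\frac12)(\cdot)=$ decaying, and so it is decaying. The matrix $\mc D$
commutes with $\mc J$ on all other components. Therefore
$(1-P)\mc De^{\varphi\mc J}V_j$ involves only the $Z$ component, and
$\mc F_j=(1-P)\mc F_j$ is decaying. Eq. (\ref{hier}) now determines a decaying
$W_{j+1}$, which completes the induction.

The sum $\sum_{j\le N}m^{-j}U_j+m^{-N-1}W_{N+1}$ solves Eq. (\ref{sys}) with an
error $O(m^{-N-1}e^{-t/4})$ in every Sobolev norm. It matches the data up to
$O(m^{-N-1})$. Eq. (\ref{stab}) gives global existence, completeness and
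\begin{equation}
\sup_{t\ge0}\Big\|U-\sum_{j\le N}m^{-j}U_j(t,\cdot,mt)\Big\|_r=O(m^{-N-1})
\label{exp}
\end{equation}
for all $N$ and $r$. The frame component of $\mc F_0$ vanishes by Eq.
(\ref{e}), so the frame component of $U_1$ is independent of $\varphi$. The
tensor $e^{-2t}h$ is the inverse of $\hat e_a\otimes\hat e_a$, which is
uniformly nondegenerate by Eq. (\ref{det}). This proves the first estimate in
Eq. (\ref{A}).

The estimate for the density needs a further step, since $\rho_0$ is
comparable to $e^{-3t}$ and decays faster than the error allowed by Eq.
(\ref{exp}). We introduce the bilinears
\[
n=\tfrac12|Z|^2,\qquad \Pi_{ab}+iC_{ab}=Z_aZ_b,\qquad
\tilde s_{ab}=\im(Z_a\bar Z_b),
\]
so that $\Pi=X\otimes X-E\otimes E$ and $X\otimes E=\frac12(C-\tilde s)$. As
$U$ is bounded, Eq. (\ref{Pcon}) gives $B,w=O(m^{-1}e^{-2t})$, and the right
side of Eq. (\ref{Z}) is $O(m^{-1}e^{-3t})$. Eq. (\ref{Proca}) then gives
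\[
(\pt+\theta)(X\otimes E)+[K,X\otimes E]=m\Pi+O(m^{-1}e^{-4t}).
\]
The symmetric part of this equation, and the product of Eq. (\ref{Z}) with
$\bar Z$, yield
\begin{align}
2m\Pi&=(\pt+\theta)C+[\tilde s,K]+O(m^{-1}e^{-4t}),\label{Pi}\\
(\pt+\theta)n&=-\tr(M\Pi)+O(m^{-1}e^{-4t}).\label{n}
\end{align}
Since $M$ commutes with $K$, we have $\tr(M[\tilde s,K])=0$. Hence
$\tilde n=n+\tr(MC)/2m$ obeys
\[
(\pt+\theta)\tilde n=\frac1{2m}\tr(C\,\pt M)+O(m^{-1}e^{-4t}).
\]
Here $C=O(n)$, so $\tilde n=n(1+O(m^{-1}))$. Eqs. (\ref{K}) and (\ref{Ray})
give $\pt M=O(e^{-t})$ uniformly in $m$, and Eq. (\ref{exp}) gives
$\theta-\theta_0=O(m^{-1}e^{-t})$. The ratio $q=\tilde n/\rho_0$ therefore
satisfies $|\pt q|\le c\,m^{-1}e^{-t}(1+q)$, with $q(0)=1+O(m^{-1})$. It
follows that $q=1+O(m^{-1})$ for all times. As $\rho=n+O(m^{-2}e^{-4t})$, the
proof of (A) is complete.

\subsection{The contribution due to spin}
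We next find the equation for $h_1$. Let $\rightharpoonup$ denote convergence
in distributions on $(0,\infty)\times\Sigma$ as $m\to\infty$. By Eq.
(\ref{exp}), $Z=e^{imt}z+O(m^{-1})$ with all spatial derivatives. Hence $\Pi$
and $C$ converge to zero in distributions, and so do $\pt C$, $\theta C$ and
$DC$. On the other hand $\tilde s\to s$ and $-\frac12\im(\bar Z_bD_aZ_b)\to p_a$
locally uniformly.

Eq. (\ref{T}) gives $T_{ab}=\Pi_{ab}-\frac12\delta_{ab}\tr\Pi+O(m^{-2})$. Using
Eq. (\ref{Pi}), and the fact that a commutator is traceless, we find
\begin{equation}
mT_{ab}\rightharpoonup\tfrac12[s,K_0]_{ab}.
\label{stress}
\end{equation}
For the momentum density, Eq. (\ref{Pcon}) gives the exact identity
\begin{align*}
mJ_a&=E_bD_aX_b-D_b(X_aE_b)\\
&=-\tfrac12\im(\bar Z_bD_aZ_b)+\tfrac12D_b\tilde s_{ab}
+\tfrac14D_a\tr C-\tfrac12D_bC_{ab},
\end{align*}
so that
\begin{equation}
mJ_a\rightharpoonup p_a+\tfrac12D_bs_{ab}.
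\label{mom}
\end{equation}
By Eq. (\ref{exp}), $m(\rho-\rho_0)$ is a trigonometric polynomial in $mt$ up
to $O(m^{-1})$. It converges in distributions to its smooth mean, which we call
$\rho_1$.

These components refer to the frame of $g$. That frame differs from the
reference frame by a nonoscillating term of order $1/m$ and a remainder
$O(m^{-2})$. Since $T_{ab}$ and $J_a$ are bounded and converge to zero in
distributions, the difference does not affect the limits. Now
$\nabla_au_b=(K_0)_{ab}$ shows that the $00$, $0a$ and $ab$ components of
$-\nabla^\lambda(s_{\lambda(\mu}u_{\nu)})$ are $0$, $-\frac12D_bs_{ab}$ and
$\frac12[s,K_0]_{ab}$. Recalling that $T_{0a}=-J_a$, we obtain
\begin{equation}
m(T_{\mu\nu}-\rho_0u_\mu u_\nu)\rightharpoonup T^{(1)}_{\mu\nu}\equiv
\rho_1u_\mu u_\nu+2u_{(\mu}p_{\nu)}
-\nabla^\lambda\big(s_{\lambda(\mu}u_{\nu)}\big).
\label{T1}
\end{equation}

It remains to expand the left side of Einstein's equations. Let $\mc G'$ be the
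linearization of $\mc G$ at $g_0$. The operator $\mc G$ is linear in second
derivatives and quadratic in first derivatives. One integration by parts
therefore gives, for a smooth compactly supported test tensor $\chi$ and any
$g'$ close to $g_0$ in $C^1$,
\begin{equation}
\int\chi\cdot\big(\mc G[g']-\mc G[g_0]-\mc G'[g'-g_0]\big)
=O\big(\|g'-g_0\|_{C^1}^2\big).
\label{weak}
\end{equation}
On compact sets $g-g_0=O(m^{-1})$ in $C^1$, including the time derivative,
since $\pt h=2K$ as tensors. Also $m(g-g_0)\to h_1$ uniformly. Eqs. (\ref{T1})
and (\ref{weak}) give
\begin{equation}
\mc G'[h_1]=T^{(1)} .
\label{lin}
\end{equation}
This is the term of order $1/m$ in Eq. (\ref{B}), and (B) is proved.

Eq. (\ref{lin}) determines $h_1$ and $\rho_1$ from the Cauchy data of $h_1$.
The difference of two solutions solves the linearization of Eqs.
(\ref{Gcon})--(\ref{Ray}) for comoving dust, and of
$\pt\rho+\theta\rho=0$. The evolution equations are symmetric hyperbolic, so
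the difference vanishes if its data do. To find the data, note that the
oscillating part of the right side of Eq. (\ref{K}) is
$\Pi-\frac14\delta\tr\Pi$ at leading order, and that $\partial_\varphi C=2\Pi$.
If $h^{[1]}$ and $K^{[1]}$ are the coefficients of $1/m$ in the prepared data,
it follows that at $t=0$
\begin{equation}
h_1=h^{[1]},\qquad
\pt h_1=2K^{[1]}-C_0+\tfrac14h_0\tr C_0,\qquad C_0=\im(z\otimes z),
\label{h1data}
\end{equation}
with all objects regarded as covariant tensors. In particular, if $z$ is real
and $h^{[1]}=K^{[1]}=0$, then $s=p=0$ and $h_1=0$. For such linearly polarized
data, $\Lambda$CDM itself is accurate to $O(m^{-2})$. This is the order found in
Ref. \cite{AJS}, now proved without symmetry.

The velocity $v$ behaves as that of a spinning particle. Differentiating Eq.
(\ref{sp}) and using Eqs. (\ref{e}), (\ref{Gam}) and (\ref{z}) on the reference
solution, we get
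\[
(\pt+\theta_0)p_a+(K_0)_{ab}p_b=-\tfrac12R_{a0bc}s_{bc},\qquad
R_{a0bc}=D_b(K_0)_{ca}-D_c(K_0)_{ba}.
\]
The left side is the leading term of $m\rho_0\nabla_vv$, so this is the
Mathisson-Papapetrou force. Moreover $p/\rho_0$ is the Berry connection of the
polarization $z/|z|$. A varying polarization can thus give vorticity to the
dust, as in the Mermin-Ho relation for superfluids \cite{MH}.

Finally we prove (C). If it fails, then along a subsequence
$\gamma=g'_m-g_0-h_1/m$ is $o(m^{-1})$ in $C^0(O)$ and bounded in $C^2(O)$. On
a smaller neighbourhood, interpolation gives
$\|\gamma\|_{C^1}^2\le c\|\gamma\|_{C^0}\|\gamma\|_{C^2}=o(m^{-1})$. Eqs.
(\ref{weak}) and (\ref{lin}) then imply
\[
m\left(\mc G[g'_m]-\rho_0\,dt^2\right)\rightharpoonup T^{(1)}.
\]
The matrix $[s,K_0]$ is symmetric, traceless and nonzero, so it has a negative
eigenvalue. Hence there is a smooth spatial vector field $\zeta$ with
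$T^{(1)}(\zeta,\zeta)<0$ near the point. But $dt(\zeta)=0$, so
$T^{(1)}(\zeta,\zeta)$ is the limit of the nonnegative functions
$m\,\mc G[g'_m](\zeta,\zeta)$. This contradiction proves (C).

\subsection{Initial data}
\label{sec:data}
On a flat torus with constant $K_0$ and $z$, the choice $(h,K,Z)=(h_0,K_0,z)$
has $B=w=J=0$ and solves the constraints for every $m$. This covers the
homogeneous setting of Ref. \cite{AJS}, with any polarization.

Next suppose that no nonzero vector field on $\Sigma$ preserves both $h_0$ and
$K_0$ at $t=0$. We show that prepared data exist for every $z$, following the
deformation method of Ref. \cite{FM}. Set $Z=\nu z$ as one-forms, with $\nu$ a
real function, and define $B$ and $w$ by Eq. (\ref{Pcon}). Then Eq.
(\ref{Gcon}) is an equation for $(h,K,\nu)$ which depends smoothly on the
parameter $1/m$. At $1/m=0$ it is solved by $(h_0,K_0,1)$. Consider first the
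variations
\[
\delta h=\psi h_0,\qquad \delta K=\mc L_Yh_0-\tfrac23(\dv Y)h_0,
\]
where $\mc L_Y$ is the Lie derivative. On these the linearized constraints have
the elliptic principal parts $-2D^2\psi$ and $D^2Y+\frac13D\dv Y$. As a map
$H^{r+2}\to H^r$, this operator has closed range, and its kernel and cokernel
are finite dimensional and consist of smooth fields.

Let $(\alpha,\xi)$ be an element of the cokernel which annihilates the
linearized constraints for all smooth $(\delta h,\delta K,\delta\nu)$. Varying
$\nu$ gives $\alpha\rho_0=0$, so $\alpha=0$. The momentum constraint paired
with $\xi$ is $-\frac12\int\pi^{ij}(\mc L_\xi h)_{ij}$, where
$\pi^{ij}=(K^{ij}-\theta h^{ij})\sqrt h$. Varying $\pi$ and $h$ independently
gives $\mc L_\xi h_0=0$ and $\mc L_\xi\pi_0=0$. Hence $\xi=0$.

Finitely many additional smooth variations therefore fill the cokernel. We
include them and take $(\psi,Y)$ orthogonal to the kernel in $L^2$. The
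linearization is then an isomorphism for every $r$. The implicit function
theorem gives solutions which depend smoothly on $1/m$, and by local uniqueness
those for different $r$ agree for large $m$. They are smooth on $\Sigma$ by
elliptic regularity, so they are prepared data. If $z$ is real, then
$E=w=J=0$ and the constraints depend only on $m^{-2}$. In that case
$h^{[1]}=K^{[1]}=0$.

Reference solutions satisfying all these hypotheses exist on every $\Sigma$.
Take a metric $\hat h$ which has no Killing fields and is not Einstein, as is
true generically \cite{Ebin}. At $t=0$ set $h_0=L^2\hat h$ and $K_0=Hh_0$, with
constants $H>1$ and $L\gg1$. The constraints hold with
$\rho_0=3(H^2-1)+O(L^{-2})>0$. Let $z/|z|$ have constant frame components. The
data for Eq. (\ref{avg}) are then within $O(L^{-1})$ of those of the bounded
solution with $e_a=\Gamma=0$ and the flat $\Lambda$CDM values of $k$, $\tau$
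and $z$. Local existence for dust \cite{FB} and Eq. (\ref{stab}) give a
reference solution.

Initially the time derivative of its shear is minus the traceless Ricci tensor
of $h_0$. Hence $K_0$ is not a multiple of the identity at some point with
$t>0$, and there it fails to commute with one of the three rotation
generators. The frame components of $s/\rho_0$ are constant in time. Circular
polarization about the corresponding axis therefore gives $[s,K_0]\neq0$.

\section{Including radiation}
Statements (A) and (B) persist when we add a separately conserved radiation
fluid, with density $\rho_R$, pressure $\rho_R/3$ and velocity $u_R$. Let
$y^\alpha=e^t\rho_R^{1/4}u_R^\alpha$ be its rescaled frame components. For the
reference solution we require also that $y$ be bounded in $C^1$ and remain in a
compact subset of the open future cone. Prepared data now include an expansion
of $y$. The flat FRW universe with radiation, matter and $\Lambda$, started at
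any time after the Big Bang, is such a reference solution.

The Euler equations can be written as $a^\alpha(y)\nabla_\alpha(e^{-t}y)=0$,
with smooth symmetric matrices $a^\alpha$, homogeneous of degree zero, and
$a^0>0$ \cite{CB}. By conformal invariance every constant $y$ is a solution in
flat de Sitter space. The terms coming from $K=\delta$ therefore cancel, and
\begin{equation}
a^0(y)\,\pt y+e^{-t}a^b(y)\,\hat e_b(y)=e^{-t}\ell(y)\,(e^t\Gamma,e^tk),
\label{rad}
\end{equation}
with $\ell$ a smooth matrix. The stress tensor of the radiation adds $e^{-3t}$
times a smooth function of $y$ to Eq. (\ref{sys}).

We append $y$ to $U$, with $\mc J=\mc D=0$ on this component, and weight its
energy by $a^0(y)$. Since $\pt y=O(e^{-t})$ uniformly in $m$, Eq. (\ref{stab})
remains valid, as does the bound on higher norms. In Eq. (\ref{hier}) the new
terms are Taylor expanded about the reference solution. They carry a factor
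$e^{-t}$ and remain trigonometric polynomials, so the induction is unchanged.
Eq. (\ref{rad}) does not contain $Z$, and hence the first correction to $y$ does
not oscillate. Eqs. (\ref{Pi})--(\ref{mom}) are also unchanged. This proves (A),
and (B) with the radiation stress tensor added to the right side of Eq.
(\ref{B}). The construction of prepared data carries over if the energy density
and the densitized momentum of the radiation are held fixed.

\section{Conclusions}
We have proved that the Weyl vector of locally scale invariant gravity acts as
cold dark matter in the nonlinear theory, without symmetry and for all future
times, with an error $O(1/m)$. The first correction comes from the spin of the
field. It consists of a spin current, a Berry momentum subject to the
Mathisson-Papapetrou force, and a mean anisotropic stress $[s,K_0]/2m$. Once
these are included, the error in the metric is $O(m^{-2})$. Where the mean
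stress is nonzero it cannot be imitated by cold or warm matter in the sense of
(C). The second order accuracy of $\Lambda$CDM found in Ref. \cite{AJS} holds
for the linearly polarized data constructed above, but fails in general. The
results apply equally to any minimally coupled real vector dark matter.

The analysis is classical, and it keeps the reference solution fixed as
$m\to\infty$. It does not cover shell crossing, structure on the de Broglie
scale, or the early epoch with $H\gtrsim m$. We have also not constructed
prepared data for inhomogeneous reference solutions with continuous symmetries.

\end{document}
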